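\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\Rich}{\mathsf{Rich}}
\newcommand{\sot}{\mathsf{S}^1_2}
\newcommand{\loc}{\rhd_{\mathsf{loc}}}
\newcommand{\nrhd}{\mathrel{\not\!\rhd}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{Every Theory has an Orey--H\'ajek Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HD(U)$ be the extension of a theory $U$ by the sets that are hereditarily definable over its objects. We prove that $U$ locally interprets a computably enumerable theory $V$ iff $\HD(U)$ interprets $V$. This extends the Orey--H\'ajek characterization to all theories. We also prove that no consistent finitely axiomatized $T$ interprets $\HD(T)$, in any dimension. The outcome is a Second Incompleteness Theorem that mentions nothing but interpretability: every consistent finitely axiomatized theory locally interprets a computably enumerable theory that it does not interpret.

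The impossibility proof rests on a fixed point theorem for sentences modulo mutual interpretability. This tool also shows that every consistent degree of local interpretability contains a copy of every countable partial order, and it answers a question of Pakhomov and Visser on predicative comprehension.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a form of the Second Incompleteness Theorem that covers all finitely axiomatized theories and interpretations of all dimensions. As in \cite{KV}, call a theory a \emph{globalizer} if it interprets every computably enumerable (c.e.)\ theory that it locally interprets. We show that no consistent finitely axiomatized theory is a globalizer. We also determine what must be added to an arbitrary theory $U$ to obtain a globalizer of the same local strength. It is a hereditary form of predicative comprehension: every nested set-builder expression, such as
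\[
\big\{\,\{\,y \mid \psi(x,y)\,\}\;\big|\;\varphi(x)\,\big\},
\]
denotes a set, where the variables range over the objects of $U$ and the formulas are in the language of $U$. We call the resulting theory $\HD(U)$.

The model for these results is the theory of interpretability for sequential theories. By the work of Feferman, Orey and H\'ajek \cite{Fef60,Ore61,Haj71}, {\sf PA} interprets $V$ iff it locally interprets $V$, iff it proves the consistency of each finite part of $V$. For a general sequential $U$, let $\mho(U)$ be Buss's theory $\sot$ together with all restricted consistency statements for $U$. Then
\begin{equation}\tag{\dag}
U\text{ locally interprets }V\quad\text{iff}\quad \mho(U)\text{ interprets }V.
\end{equation}
This equivalence determines $\mho(U)$ up to mutual interpretability, whatever coding was used to define it. It is the basis of Visser's coordinate-free treatment of consistency statements \cite{Vis11}. In this setting the Second Incompleteness Theorem becomes Pudl\'ak's theorem that no consistent finitely axiomatized sequential $T$ interprets $\mho(T)$ \cite{Pud85}.

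Without sequentiality (\dag) fails, since $\mho(U)$ always contains arithmetic. Visser found a replacement in the weakest case: the theory {\sf R} of Tarski, Mostowski and Robinson interprets exactly the locally finitely satisfiable c.e.\ theories \cite{Vis14}. Pakhomov and Visser \cite{PV} obtained an incompleteness theorem without sequentiality. They proved that a consistent finitely axiomatized $T$ has no one-dimensional interpretation of its extension $\PC(T)$ by predicative comprehension. Their statement bounds the dimension, and it comes with no counterpart of (\dag).

We show that both (\dag) and Pudl\'ak's theorem hold for all theories once $\mho$ is replaced by $\HD$. The usual Second Incompleteness Theorem for interpretations and the theorem of Pakhomov and Visser both follow from our arguments.

The method gives three further results. In Section~\ref{infinite} we remove the assumption of finite axiomatizability: the local degree of any consistent c.e.\ theory splits into infinitely many global degrees, among which every countable partial order occurs. In Section~\ref{applications} we show that a consistent finitely axiomatized $T$ already fails to interpret one-dimensionally some finite part of $\PC(T)$. This answers Question~5 of \cite{PV}. We also show there that interpretability in such a $T$ is $\Sigma^0_3$-complete as soon as $T$ interprets {\sf R}.

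\subsection*{Origins of the Ideas}
Hereditarily definable sets come from the theory of computation over sets with atoms; see \cite{BT18}. Our auxiliary satisfaction theory combines the finite axiomatizations of Kleene and of Craig and Vaught \cite{Kle52,CV58} with Trakhtenbrot's method of describing computations by finite models. The final case distinction in the proof of Theorem~\ref{OH} follows the pattern of Visser's proof for {\sf R}. The proof of Theorem~\ref{nouniv} adapts Feferman's argument for the interpretability of inconsistency \cite{Fef60} and is close to Jech's semantic proof of the Second Incompleteness Theorem \cite{Jec94}. Visser \cite{Vis26} uses Feferman's argument without sequentiality, for arithmetized consistency statements. Related non-interpretability results for uniform Tarski biconditionals, over theories with coding, are in \cite{Vis19}.

\section{Preliminaries}

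A \emph{theory} is a c.e.\ set of first-order sentences in a finite relational signature with equality. We identify finitely axiomatized theories with sentences. Sorts are represented by unary predicates that partition the domain into non-empty parts. We assume that all structures have at least two elements. With two distinct parameters, an interpretation can then form finite disjoint unions and add finitely many points.

A \emph{translation} $\tau$ consists of formulas for a domain of tuples, for equality, and for the predicates. These formulas may contain parameters $\bar p$. If in a structure $M$ the equality formula defines a congruence with at least two classes, then $\tau(M,\bar p)$ denotes the quotient, and we say that $M$ interprets it. For a sentence $\varphi$ we put
\[
\Diamond_\tau\varphi\;:=\;\text{``for some $\bar p$, the structure defined by $\tau$ exists and satisfies $\varphi$''.}
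\]
We write $\kappa\rho$ for the translation that applies $\kappa$ and then applies $\rho$ to the result. So $\kappa(M,\bar p)\models\Diamond_\rho\varphi$ implies $M\models\Diamond_{\kappa\rho}\varphi$.

An \emph{interpretation} of $V$ in $U$ is a translation $\tau$ with a formula $\pi(\bar p)$ such that, in each $M\models U$, the formula $\pi$ has solutions and each solution gives $\tau(M,\bar p)\models V$. We write $U\rhd V$ if there is an interpretation, $U\rhd_1V$ if there is a one-dimensional one, and $U\bowtie V$ for mutual interpretability. We write $U\loc V$ if $U$ interprets every finite subtheory of $V$. These relations are transitive. We use four standard facts.

\begin{enumerate}
\item[(F1)] If $U+\theta\rhd V$ and $U+\neg\theta\rhd V$, then $U\rhd V$.
\item[(F2)] For a sentence $\varphi$, we have $U\rhd\varphi$ iff every model of $U$ interprets a model of $\varphi$. This follows from compactness and (F1).
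\item[(F3)] A \emph{graph sentence} is a sentence about one binary relation that implies the axioms of simple undirected graphs. Given a sentence $\varphi$ of a fixed signature, one can compute a graph sentence $\varphi'\bowtie\varphi$. See \cite[Theorem 5.5.1]{Hod93}.
\item[(F4)] For each consistent theory $V$ there is a finite set $B_V$ of true $\Pi_2$-sentences in the usual language of arithmetic such that $B_V\rhd V$.
\end{enumerate}
For (F4), give $V$ a polynomial-time axiom set by Craig's trick, and take a finite $\Pi_2$-axiomatization of $\mathsf I\Delta_0+\mathsf{Exp}$ (see \cite{HP93}) together with $\Con(V)$. This works by the Interpretation Existence Lemma, which says that $\sot+\Con(V)$, and even $\mho(V)$, interprets $V$ \cite{Vis18}.

We now define $\HD(U)$. Let $\sigma$ be the signature of $U$. The \emph{set terms} are generated as follows. Every variable is a term. If $t_1,\ldots,t_k$ are terms, $\varphi_1,\ldots,\varphi_k$ are $\sigma$-formulas, and $\bar x_1,\ldots,\bar x_k$ are possibly empty lists of variables, then
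\[
t\;=\;\bigcup_{1\le i\le k}\{\,t_i\mid \bar x_i:\varphi_i\,\}
\]
is a term. Its $i$-th part binds $\bar x_i$ and collects the values of $t_i$ for all $\bar x_i$ satisfying $\varphi_i$. We allow $k=0$.

The signature of $\HD(U)$ adds to $\sigma$ a unary predicate $\Ob$ and a binary predicate $\in$. Elements satisfying $\Ob$ are \emph{objects}, and the others are \emph{sets}. We define formulas $z\doteq t$ by recursion. For a variable $x$, the formula $z\doteq x$ is $z=x$. For the compound term above, $z\doteq t$ is
\[
\neg\,\Ob(z)\wedge\forall w\,\Big(w\in z\leftrightarrow\bigvee_{1\le i\le k}\exists\bar x_i\in\Ob\,(\varphi_i^{\Ob}\wedge w\doteq t_i)\Big).
\]
The axioms of $\HD(U)$ are the following.
\begin{enumerate}
\item There are at least two objects, the predicates of $\sigma$ hold only of objects, and the axioms of $U$ hold when relativized to $\Ob$.
\item Objects have no members, and sets with the same members are equal.
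\item $\forall\bar y\in\Ob\;\exists z\;z\doteq t$, for each term $t$ with free variables $\bar y$.
\end{enumerate}
Note that sets occur in the formulas $\varphi_i$ neither as parameters nor under quantifiers.

Our two main theorems are as follows.

\begin{theorem}\label{OH}
For all theories $U$ and $V$, the following are equivalent.
\begin{enumerate}
\item[(a)] $U\loc V$.
\item[(b)] For each finite $V_0\subseteq V$, the theory $\HD(U)$ proves that $V_0$ has a set model.
\item[(c)] $\HD(U)\rhd V$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{G2}
If $T$ is consistent and finitely axiomatized, then $T\nrhd\HD(T)$. Hence $T$ is not a globalizer.
\end{theorem}

Theorem~\ref{OH} says that $\HD$ is right adjoint to the projection from interpretability degrees to local interpretability degrees. In particular, $\HD(U)\bowtie\mho(U)$ for sequential $U$, and $\HD(U)\bowtie{\sf R}$ for locally finitely satisfiable $U$. We make no claim of novelty for the bare existence of an adjoint; the point of Theorem~\ref{OH} is that it is this comprehension principle.

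\section{Hereditarily Definable Sets}

Let $M$ be a $\sigma$-structure, and regard its elements as urelements. A term $t$ has an evident value $t^M(\bar a)$ at each tuple $\bar a$ from $M$. These values form a transitive collection $\HD(M)$, which includes $M$. It is closed under the formation of finite sets. Thus it contains the von Neumann numerals and is closed under Kuratowski tuples.

\begin{lemma}\label{local}
$U\loc\HD(U)$.
\end{lemma}

\begin{proof}
For terms $s$ and $t$, the relations $s^M(\bar a)\in t^M(\bar b)$ and $s^M(\bar a)=t^M(\bar b)$ are definable in $M$. This is shown by induction on the sum of the heights of $s$ and $t$. Membership of $s$ in a compound $t$ reduces to equalities $s=t_i$. Equality of compound terms reduces to memberships $s_i\in t$ and $t_j\in s$. The other cases are trivial.

Fix a finite set of terms that contains a variable and is closed under subterms. For $M\models U$, the values of these terms form a transitive part $H$ of $\HD(M)$. The structure $H$ satisfies the first two groups of axioms, and the third group for the chosen terms. It is a quotient of a finite disjoint union of powers of $M$, so by the first paragraph $M$ interprets it. Now apply (F2).
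\end{proof}

\begin{lemma}\label{transitive}
Let $\mathcal M\models\HD(U)$ have object part $M$. Then $\HD(M)$ is isomorphic over $M$ to a transitive part of $\mathcal M$.
\end{lemma}

\begin{proof}
We define by recursion on the rank of $u\in\HD(M)$ when $z\in\mathcal M$ is a \emph{copy} of $u$. An object is its own only copy. A copy of a set $u$ is a set $z$ such that each member of $z$ is a copy of a member of $u$, and each member of $u$ has a copy in $z$. By extensionality and induction on rank, each $u$ has at most one copy, and no $z$ is a copy of two different elements.

We claim that $t^M(\bar a)$ has a copy and that $z\doteq t(\bar a)$ defines it. This is clear for variables. If it holds for the immediate subterms of $t$, then $z\doteq t(\bar a)$ says exactly that $z$ is a copy of $t^M(\bar a)$. Such a $z$ exists by the axioms.
\end{proof}

From now on we identify the elements of $\HD(M)$ with their copies.

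For any finite signature, let $\eta$ be the following translation into the language of $\HD(U)$. Its parameters are $D$ and one $X_R$ for each predicate $R$. Its domain consists of the members of $D$, equality is identity, and $R(\bar x)$ says that some member of $X_R$ is the Kuratowski tuple $\langle\bar x\rangle$. The phrase ``$\varphi$ has a set model'' in Theorem~\ref{OH} means $\Diamond_\eta\varphi$.

\begin{lemma}\label{sets}
Let $\mathcal M\models\HD(U)$ have object part $M$. Let $A$ be interpretable in $M$, and let $c_0,\ldots,c_m$ be distinct elements of $A$. Then $A$ is isomorphic to some $\eta(\mathcal M,\bar p)$ by a map that sends each $c_i$ to the von Neumann numeral $i$. In particular, $U\rhd\varphi$ implies $\HD(U)\vdash\Diamond_\eta\varphi$.
\end{lemma}

\begin{proof}
Write $A$ as the quotient of a definable set $P\subseteq M^d$ by a definable equivalence relation $\approx$. The classes $\{\langle\bar x\rangle\mid\bar x:\bar x\in P\wedge\bar x\approx\bar a\}$ are values of a single term. They are non-empty and do not have $\emptyset$ as a member, so none of them is a numeral. Replace each class $c_i$ by the numeral $i$.

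The domain and each relation of the resulting structure are values of terms: take one part of the union for each way of specifying which coordinates are which numerals. So they belong to $\HD(M)$. By Lemma~\ref{transitive}, with these parameters $\eta$ defines the intended structure in $\mathcal M$.
\end{proof}

\section{Self-Reference without Sequentiality}

An arbitrary theory has no means to speak about its own syntax. But it can interpret any fixed finite amount of syntax, together with the corresponding part of its satisfaction relation. One sentence describes all these interpreted structures, and this is enough for self-reference.

Let $\mathsf{Num}$ be the following sentence in the signature $<,\Add,\Mul$. It says that $<$ is a linear order with a least element $0$, that every non-maximal $y$ has an immediate successor $Sy$, and that, for all $x,z$ and all non-maximal $y$,
\begin{align*}
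\Add(x,0,z)&\leftrightarrow z=x, & \Add(x,Sy,z)&\leftrightarrow\exists w\,(\Add(x,y,w)\wedge z=Sw),\\
\Mul(x,0,z)&\leftrightarrow z=0, & \Mul(x,Sy,z)&\leftrightarrow\exists w\,(\Mul(x,y,w)\wedge\Add(w,x,z)).
\end{align*}
An element of a model is \emph{standard} if it has finitely many predecessors. For standard $x$ and $y$, induction on $y$ shows that $\Add(x,y,z)$ holds iff $z$ is the standard element $x+y$, and similarly for $\Mul$. So the finite models of $\mathsf{Num}$ are the restrictions $[m]$ of $\mathbb N$ to $\{0,\ldots,m\}$, and the infinite models have $\mathbb N$ as an initial segment.

A formula of this signature is \emph{bounded} if all its quantifiers are bounded by variables. Bounded formulas are absolute between a model and its initial segments. Every c.e.\ relation is defined in $\mathbb N$ by a formula $\exists y\,\delta$ with $\delta$ bounded.

Fix a signature $\sigma$. We use the variables $v_0,v_1,\ldots$ and the connectives $\neg,\wedge,\forall$. We code a formula by applying the pairing function $(x+y)^2+x+1$ repeatedly to a tag for its main symbol and to its immediate constituents. Then each of the relations
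\[
j=\dot R(i_1,\ldots,i_a),\qquad j=\dot\neg\, k,\qquad j=k\mathbin{\dot\wedge}l,\qquad j=\dot\forall_i\,k
\]
is given by a bounded formula and implies that its other arguments are less than $j$. Here $R$ is equality or a predicate of $\sigma$. Each number $j$ has at most one such decomposition.

The sentence $\TS_\sigma$ has three sorts: numbers, objects and assignments. The objects carry the signature $\sigma$, and there are at least two of them. The numbers satisfy $\mathsf{Num}$. A ternary predicate is the graph of a total function that sends an assignment $f$ and a number $i$ to an object $f(i)$. We write $g\sim_if$ if $g$ and $f$ agree on all numbers other than $i$. Finally there is a predicate $\Sat(f,j)$. The remaining axioms are the universal closures of:
\begin{enumerate}
\item $\exists g\,(g\sim_if\wedge g(i)=x)$;
\item $j=\dot R(i_1,\ldots,i_a)\to(\Sat(f,j)\leftrightarrow R(f(i_1),\ldots,f(i_a)))$;
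\item $j=\dot\neg\,k\to(\Sat(f,j)\leftrightarrow\neg\,\Sat(f,k))$;
\item $j=k\mathbin{\dot\wedge}l\to(\Sat(f,j)\leftrightarrow\Sat(f,k)\wedge\Sat(f,l))$;
\item $j=\dot\forall_i\,k\to(\Sat(f,j)\leftrightarrow\forall g\,(g\sim_if\to\Sat(g,k)))$.
\end{enumerate}
We write $\True(j)$ for $\forall f\,\Sat(f,j)$.

For a $\sigma$-structure $M$, let $M[m]$ have numbers $[m]$, objects $M$ and assignments $M^{m+1}$. Define $\Sat(f,j)$ by recursion on $j\le m$ according to (2)--(5), making it false if $j$ has no decomposition.

\begin{lemma}\label{sat}
\textup{(a)} $M[m]$ is a model of $\TS_\sigma$ that is interpretable in $M$.

\textup{(b)} Let $A\models\TS_\sigma$, and let $\psi$ be a $\sigma$-sentence whose code is among the standard numbers of $A$. Then $A\models\True(\gn\psi)$ iff the object part of $A$ satisfies $\psi$.
\end{lemma}

\begin{proof}
For (a), the axioms hold by construction. The domain is a disjoint union of a finite set and two powers of $M$. By induction on $j\le m$, the set $\{f\mid\Sat(f,j)\}$ is definable in $M$.

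For (b), the codes of all subformulas of $\psi$ and the indices of all its variables are numbers of $A$. By induction on a subformula $\chi$, we have $\Sat(f,\gn\chi)$ iff $\chi$ holds under $v_i\mapsto f(i)$. Axiom (1) is used in the quantifier step.
\end{proof}

\begin{lemma}\label{programs}
From a program $e$ one can compute a graph sentence $\varphi_e$ such that, if $e$ halts with output the code of a $\sigma$-sentence $\psi$, then $\varphi_e\bowtie\psi$.
\end{lemma}

\begin{proof}
Let $\exists y\,\delta(x,j,y)$, with $\delta$ bounded, say in $\mathbb N$ that program $x$ halts with output $j$. Let $\mathsf{Out}_e(j)$ say that there are $x,y$ such that $x$ has exactly $e$ predecessors and $\delta(x,j,y)$. Consider the sentence
\[
\theta_e\;:=\;\TS_\sigma\wedge\exists j\,\mathsf{Out}_e(j)\wedge\forall j\,(\mathsf{Out}_e(j)\to\True(j)).
\]
Suppose that $e$ outputs $\gn\psi$, and let $A\models\theta_e$. Then $\gn\psi$ is a number of $A$ and satisfies $\mathsf{Out}_e$. If $A$ has finitely many numbers, this follows from the second conjunct and absoluteness. Otherwise it holds because $\mathbb N$ is an initial segment. By Lemma~\ref{sat}(b), the object part of $A$ satisfies $\psi$.

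Conversely, if $M\models\psi$ and $m$ is large enough, then $\gn\psi$ is the unique solution of $\mathsf{Out}_e$ in $[m]$. So $M[m]\models\theta_e$. Thus $\theta_e\bowtie\psi$, by Lemma~\ref{sat}(a) and (F2). Finally, (F3) turns $\theta_e$ into a graph sentence.
\end{proof}

The sentence $\varphi_e$ is obtained without running $e$. The running time affects only the dimension of the interpretation of $\varphi_e$ in $\psi$.

\begin{theorem}[Fixed Point Theorem]\label{fixed}
Let $F$ be a computable function from sentences in the signature of graphs to $\sigma$-sentences. From an index of $F$ one can compute a graph sentence $\varphi$ such that $\varphi\bowtie F(\varphi)$.
\end{theorem}

\begin{proof}
By Kleene's Recursion Theorem we can compute a program $e$ that outputs $\gn{F(\varphi_e)}$. Take $\varphi:=\varphi_e$.
\end{proof}

Call a translation $\tau$ \emph{universal} for $T$ if $T\vdash\Diamond_\tau\varphi$ for every graph sentence $\varphi$ that $T$ interprets.

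\begin{theorem}\label{nouniv}
No consistent finitely axiomatized theory has a universal translation.
\end{theorem}

\begin{proof}
Let $T$ be a consistent sentence, and let $\tau$ be any translation of the language of graphs into the language of $T$. By Theorem~\ref{fixed}, there is a graph sentence $\varphi$ with
\[
\varphi\;\bowtie\;T\wedge\neg\,\Diamond_\tau\varphi .
\]
Both $T\wedge\Diamond_\tau\varphi$ and $T\wedge\neg\,\Diamond_\tau\varphi$ interpret $\varphi$. So $T\rhd\varphi$, by (F1). It follows that $T$ interprets $T\wedge\neg\,\Diamond_\tau\varphi$, which is therefore consistent. Hence $T\nvdash\Diamond_\tau\varphi$.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{G2}]
Suppose that $T$ interprets $\HD(T)$ with underlying translation $\kappa$. If $T$ interprets a graph sentence $\varphi$, then $\HD(T)\vdash\Diamond_\eta\varphi$ by Lemma~\ref{sets}, and so $T\vdash\Diamond_{\kappa\eta}\varphi$. Thus $\kappa\eta$ is universal for $T$, contrary to Theorem~\ref{nouniv}. Since $T\loc\HD(T)$ by Lemma~\ref{local}, the theory $T$ is not a globalizer.
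\end{proof}

\begin{proof}[Proof of Theorem~\ref{OH}]
By Lemma~\ref{local}, each of (b) and (c) implies (a). By Lemma~\ref{sets}, (a) implies (b). It remains to derive (c) from (a). We may assume that $U$ is consistent, and then so is $V$.

Let $\sigma$ now be the signature of $V$. Let $\exists y\,\alpha(j,y)$, with $\alpha$ bounded, define the set of codes of axioms of $V$. Put
\[
\theta\;:=\;\TS_\sigma\wedge\forall j\,\forall y\,(\alpha(j,y)\to\True(j)).
\]
Lemma~\ref{sat} and absoluteness give the following.
\begin{enumerate}
\item[(i)] If a model of $\theta$ has infinitely many numbers, then its object part satisfies $V$.
\item[(ii)] If $P$ satisfies the axioms of $V$ with codes at most $m$, then $P[m]\models\theta$.
\end{enumerate}
Let $\mathcal M\models\HD(U)$. We define a model of $V$ in $\mathcal M$ by formulas that do not depend on $\mathcal M$.

A \emph{stage} is a tuple $p$ such that $A_p:=\eta(\mathcal M,p)$ is a model of $\theta$ in which every number is a set of $\mathcal M$ whose members are exactly the smaller numbers. Let $N_p$ be the number part of $A_p$. By extensionality, the standard elements of $N_p$ are von Neumann numerals. Identify $\mathbb N$ with these numerals. Then each $N_p$ either equals some $[m]$ or has $\mathbb N$ as an initial segment. By (a), (ii) and Lemmas~\ref{sat}(a) and~\ref{sets}, for every $m$ there is a stage $p_m$ with $N_{p_m}=[m]$.

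Write $p\preceq q$ if $N_p$ is an initial segment of $N_q$, with the induced $<$, $\Add$ and $\Mul$. Call a stage \emph{central} if it is $\preceq$-comparable with all stages. Every $p_m$ is central, and the central stages form a chain. Let $N$ be the union of the structures $N_p$ for central $p$. It is a definable linearly ordered structure with $\mathbb N$ as an initial segment. At standard arguments, $\Add$ and $\Mul$ have exactly their standard values.

Take $B_V$ as in (F4). Call $x\in N$ \emph{bad} if one of the following holds in $N$.
\begin{enumerate}
\item For some $u,v\le x$, one of $\Add$ and $\Mul$ does not have exactly one value at $(u,v)$.
\item Both $\Add$ and $\Mul$ are total functions, and for some axiom $\forall\bar u\,\exists\bar w\,\beta(\bar u,\bar w)$ of $B_V$, with $\beta$ in $\Delta_0$, the formula $\exists\bar w\,\beta$ fails at some $\bar u\le x$.
\end{enumerate}
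Since $B_V$ is finite, badness is definable. No standard $x$ is bad. For (2) this holds because $B_V$ is true, so that standard $\bar u$ have standard witnesses, and $\Delta_0$-formulas are absolute between $\mathbb N$ and $N$.

If there is no bad element, then $N\models B_V$. In this case we apply the interpretation of $V$ in $B_V$ to $N$.

Otherwise, we take as parameters the central stages $p$ such that $N_p$ contains a bad element. There is such a stage. For each of them $N_p$ contains a non-standard element, so it is infinite. By (i), the object part of $A_p$ is a model of $V$.

The two cases are separated by a sentence. Hence $\HD(U)\rhd V$, by (F1).
\end{proof}

\begin{corollary}\label{sentence}
A consistent theory $U$ interprets no sentence that interprets $\HD(U)$.
\end{corollary}

\begin{proof}
Suppose $U\rhd B\rhd\HD(U)$, where $B$ is a sentence. Then $B$ is consistent, and $U\loc\HD(B)$ by Lemma~\ref{local}. Theorem~\ref{OH} gives $B\rhd\HD(U)\rhd\HD(B)$, contradicting Theorem~\ref{G2}.
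\end{proof}

\begin{remark}
One such sentence is $\sot+\Con(U)$. Indeed, by Lemma~\ref{local} it proves the consistency of each finite part of $\HD(U)$, so it interprets $\HD(U)$ by the Interpretation Existence Lemma. Corollary~\ref{sentence} therefore contains the familiar theorem that no consistent theory $U$ interprets $\sot+\Con(U)$.
\end{remark}

\section{The Infinitely Axiomatized Case}\label{infinite}

Theorem~\ref{G2} cannot hold as stated for all theories, since $\HD(U)$ is itself a globalizer. However, a finitely axiomatized $T$ is a globalizer exactly when all theories in its local degree are mutually interpretable. In this form the theorem extends to all consistent theories, with a much stronger conclusion.

\begin{theorem}\label{split}
Let $U$ be a consistent theory. To each computable $S\subseteq\mathbb N$ one can assign a theory $V_S$, mutually locally interpretable with $U$, so that
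\[
V_S\rhd V_{S'}\quad\text{iff}\quad S'\subseteq S.
\]
Hence every countable partial order embeds into the interpretability degrees inside the local degree of $U$.
\end{theorem}

We will repeat the argument of Theorem~\ref{nouniv} infinitely often. Each new axiom will be hidden so that the earlier steps cannot detect it.

For a graph $Y$ and $\ell\ge1$, form $Y^{(\ell)}$ by adding an apex adjacent to all vertices and then replacing every edge by a path of length $\ell$. Let $\rho_\ell$ be the following translation with one parameter $p$. Its domain consists of the vertices at distance exactly $\ell$ from $p$, and two of these are adjacent if their distance is $\ell$. With the apex as parameter, $\rho_\ell$ recovers $Y$ from any graph that has $Y^{(\ell)}$ as a component. Conversely, $Y$ interprets $Y^{(\ell)}$.

A \emph{spider} is a tree with at most one vertex of degree greater than $2$. A graph is \emph{$s$-thin} if all its balls of radius $s$ induce spiders. The graph $Y^{(\ell)}$ is $s$-thin if $\ell>2s$, because such a ball contains at most one vertex that is not a subdivision point. A graph is \emph{$s$-rich} if every spider with at most $6s^3$ vertices occurs at least $s$ times among its components. This is expressed by a sentence $\Rich_s$.

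\begin{lemma}\label{hide}
From a graph sentence $\chi$ one can compute $s=s(\chi)\ge1$ such that, if $X$ is an $s$-rich model of $\chi$ and $Z$ is $s$-thin, then the disjoint union $X\sqcup Z$ is a model of $\chi$.
\end{lemma}

\begin{proof}
By Gaifman's theorem \cite{Gai82}, we can effectively write $\chi$ as a Boolean combination of sentences of the following form: there are $k$ vertices $x$, at mutual distances greater than $2r$, such that the ball of radius $r$ around $x$ satisfies $\lambda(x)$. Let $s\ge1$ bound all these numbers $k$ and $r$ and the quantifier ranks of the formulas $\lambda$. We show that each such sentence holds in $X$ iff it holds in $X\sqcup Z$.

Witnesses in $X$ are witnesses in either graph. So it suffices to show that, if some $x\in Z$ has an $r$-ball satisfying $\lambda(x)$, then the sentence holds in $X$. This ball is a spider whose legs have length at most $2s$. Among the legs that do not contain $x$, keep $s$ of each length, or all of them if there are fewer. By the Ehrenfeucht--Fra\"\i ss\'e game, the resulting spider still satisfies $\lambda(x)$. All its vertices are within distance $r$ of $x$, and there are at most $1+2s+s^2(2s+1)\le6s^3$ of them. Its $s$ copies among the components of $X$ supply the witnesses.
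\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
We compute numbers $1=s_0\le s_1\le\ldots$ and graph sentences $\psi_n$ with $U\rhd\psi_n$. We write $\ell_n:=2s_n+1$ and $H_n:=\Diamond_{\rho_{\ell_n}}\psi_n$. Let the odd numbers $n$ effectively enumerate all pairs $(i_n,\kappa_n)$ of a natural number and a translation of the language of graphs into itself. The theory $V_S$ consists of the graph axioms and those $H_n$ for which $n$ is even, or $n$ is odd and $i_n\in S$.

If $n=2m$, use (F3) to find $\psi_n$ mutually interpretable with the conjunction of the axioms of $U$ enumerated in $m$ steps. Put $s_{n+1}:=s_n$.

If $n$ is odd, let $\tau:=\kappa_n\rho_{\ell_n}$. Let $P$ be the conjunction of the graph axioms and those $H_m$ with $m<n$ for which $m$ is even or $i_m\ne i_n$. By Theorem~\ref{fixed}, compute $\psi_n$ such that
\[
\psi_n\;\bowtie\;\chi_n\wedge\Rich_{s(\chi_n)},\qquad\text{where }\chi_n:=P\wedge\neg\,\Diamond_\tau\psi_n .
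\]
Put $s_{n+1}:=\max(s_n,s(\chi_n))$.

We check that $U\rhd\psi_n$ for odd $n$. By induction, a model of $U$ interprets graphs $Y_m\models\psi_m$ for $m<n$. Let $X$ be the disjoint union of the graphs $Y_m^{(\ell_m)}$ and enough finite spiders to make it $s(\chi_n)$-rich. Then $X$ is interpretable in the given model and satisfies $P$. It satisfies either $\Diamond_\tau\psi_n$ or $\chi_n\wedge\Rich_{s(\chi_n)}$. In both cases it interprets a model of $\psi_n$, so (F2) applies.

The same disjoint unions show that $U\loc V_S$. The axioms with even index give $V_S\loc U$. If $S'\subseteq S$, then $V_{S'}\subseteq V_S$.

Now suppose that $i\in S'\setminus S$ and that $V_S$ interprets $V_{S'}$ with underlying translation $\kappa$. Choose an odd $n$ with $(i_n,\kappa_n)=(i,\kappa)$. Since $U$ is consistent, all $\psi_m$ are consistent. Take $X\models\chi_n\wedge\Rich_{s(\chi_n)}$ and $Y_m\models\psi_m$ for $m>n$, and put
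\[
X'\;:=\;X\sqcup\bigsqcup_{m>n}Y_m^{(\ell_m)} .
\]
The added part is $s(\chi_n)$-thin, so $X'\models\chi_n$ by Lemma~\ref{hide}. Also $X'\models H_m$ for all $m>n$. As $i\notin S$, it follows that $X'\models V_S$. Since $H_n$ is an axiom of $V_{S'}$, some $\kappa(X',\bar p)$ satisfies $H_n$. Thus $X'\models\Diamond_{\kappa\rho_{\ell_n}}\psi_n$, which contradicts $\chi_n$.

Finally, the computable sets include a countable atomless Boolean algebra, and every countable partial order embeds into that algebra.
\end{proof}

\section{Two Applications}\label{applications}

We first return to predicative comprehension, using the notation of \cite{PV}. The theory $\PC_{\le k}(T)$ adds to $T$ extensional sorts of relations of arities $1,\ldots,k$. It has comprehension for all formulas without relation quantifiers, with parameters allowed. The theory $\PC(T)$ is $\PC_{\le1}(T)$, and $\mathsf{Tuple}_{\le2}(T)$ adds to $T$ a sort of ordered pairs. We use three elementary facts from \cite[Section 3]{PV}:
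\begin{enumerate}
\item if $T\rhd_1U$, then $\PC(T)\rhd_1\PC(U)$;
\item $\PC^2(T)\rhd_1\mathsf{Tuple}_{\le2}(T)$;
\item $\PC^{2n+1}(T)\rhd_1\PC_{\le2^n}(T)$.
\end{enumerate}

\begin{theorem}\label{finitePC}
For every consistent finitely axiomatized $T$ there is a finite subtheory $T'$ of $\PC(T)$ such that $T\nrhd_1T'$.
\end{theorem}

Our convention on the size of structures costs nothing here, since a one-element structure cannot interpret two non-empty sorts.

\begin{proof}
Suppose that $T$ one-dimensionally interprets every finite part of $\PC(T)$. By (1), compactness and induction on $n$, the same holds for $\PC^n(T)$. By (3), it holds for each $\PC_{\le k}(T)$. By (2), there is a one-dimensional interpretation $\kappa$ of the finite theory $\mathsf{Tuple}_{\le2}(T)$ in $T$. Fix $k\ge3$ greater than the arities of the predicates of $T$ and the number of variables used in $\kappa$. We will construct a universal translation for $T$.

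For $M\models T$, let $\mathcal D$ be the least family of relations on $M$ of arities $1,\ldots,k$ with the following properties. It contains equality, the predicates of $M$ and all singletons. It is closed under Boolean operations, projection, and permuting, identifying and adding coordinates. A finite subtheory $T_k$ of $\PC_{\le k}(T)$, including $T$, guarantees that all members of $\mathcal D$ exist in the relation sorts.

Call a structure on a quotient of a subset of $M$ \emph{simple} if its domain, equality and predicates, pulled back to $M$, belong to $\mathcal D$. In a simple structure, a formula with at most $k$ variables and any number of constants defines a relation whose pullback is in $\mathcal D$. We claim that every graph sentence $\varphi$ with $T\rhd\varphi$ has a simple model.

Put $M_0:=M$. Let $M_{i+1}$ be the object part of a model of $\mathsf{Tuple}_{\le2}(T)$ that $\kappa$ defines in $M_i$. All $M_i$ are simple models of $T$. There is a partial surjection from $M_i$ onto $M_{i+1}^2$, and the graphs of its two coordinates pull back to members of $\mathcal D$. Composition of binary relations needs only three variables. So, for $n=2^j$, we obtain a set $C\in\mathcal D$ and a surjection
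\[
(\pi_1,\ldots,\pi_n)\colon C\to M_j^{\,n}
\]
such that the graph of each $\pi_l$ pulls back to a member of $\mathcal D$.

Fix an interpretation of $\varphi$ in $T$, of dimension $d$. Choose $j$ so large that $n\ge2d$ and the formulas of this interpretation use only $v_1,\ldots,v_n$. We treat its parameters as constants from $M_j$. For every formula $\chi$ in these variables, the set
\[
C_\chi:=\{c\in C\mid M_j\models\chi(\pi_1c,\ldots,\pi_nc)\}
\]
belongs to $\mathcal D$. For atomic $\chi$ this holds because $k$ exceeds the arities. The Boolean steps are immediate. The step for $\forall v_i$ uses the binary relation ``$\pi_lc=\pi_lc'$ for all $l\ne i$'', which is in $\mathcal D$.

Let $c\in C$ represent the tuple $(\pi_1c,\ldots,\pi_dc)$. The representatives of elements of the interpreted graph form a set $C_\chi$. If $\chi(v_1,\ldots,v_{2d})$ defines its equality or its edge relation, then that relation holds of $c_1,c_2$ iff there is $c\in C_\chi$ with $\pi_lc=\pi_lc_1$ and $\pi_{d+l}c=\pi_lc_2$ for all $l\le d$. This is a three-variable definition from members of $\mathcal D$. The claim follows.

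Let $\tau$ be the translation of the language of graphs whose parameters are one unary and two binary relations, serving as domain, equality and edge relation. By the claim, $T_k\vdash\Diamond_\tau\varphi$ whenever $T\rhd\varphi$. Composing with an interpretation of $T_k$ in $T$ gives a universal translation for $T$. This contradicts Theorem~\ref{nouniv}.
\end{proof}

The second application measures how far a finitely axiomatized theory is from being a globalizer. For a globalizer $U$, the set of indices of theories interpretable in $U$ is $\Pi^0_2$. Shavrukov \cite{Sha97} proved that for {\sf GB} this set is $\Sigma^0_3$-complete, even when restricted to extensions of {\sf ZF} by one sentence. For the unrestricted set, very little is needed.

\begin{theorem}
Let $T$ be consistent and finitely axiomatized, and suppose $T\rhd{\sf R}$. Then the set of indices of theories interpretable in $T$ is $\Sigma^0_3$-complete.
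\end{theorem}

\begin{proof}
The set is $\Sigma^0_3$ by its definition. Given a uniformly c.e.\ sequence of sets $W_0,W_1,\ldots$, we effectively construct a theory $V$ such that $T\rhd V$ iff some $W_i$ is infinite. The latter condition is $\Sigma^0_3$-complete.

Let $c_j:=|W_0|+\ldots+|W_j|$. A pair $(j,t)$ is \emph{opened} if $c_j\ge t$ and \emph{cancelled} if $c_j>t$. Both are c.e.\ events. Let $\kappa_0,\kappa_1,\ldots$ list the translations of the language of graphs into that of $T$, and put $\tau_j:=\kappa_j\rho_1$. By the Double Recursion Theorem, compute from $(j,t)$ two programs $g$ and $e$ that behave as follows, where $\psi_{j,t}:=\varphi_g\vee\varphi_e$ in the notation of Lemma~\ref{programs}.
\begin{enumerate}
\item The program $g$ outputs $T\wedge\neg\,\Diamond_{\tau_j}\psi_{j,t}$.
\item The program $e$ waits until $(j,t)$ is cancelled or a $T$-proof of $\Diamond_{\tau_j}\psi_{j,t}$ appears. It outputs $\top$ if the cancellation comes first, and $\bot$ if the proof does.
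\end{enumerate}
As in Theorem~\ref{nouniv}, we have $T\rhd\psi_{j,t}$, so $\psi_{j,t}$ is consistent. If the proof came first, both disjuncts would be inconsistent. So it does not come first. Thus, if $(j,t)$ is cancelled, then $\varphi_e\bowtie\top$ and $\psi_{j,t}$ has a finite model. If $(j,t)$ is not cancelled, then $T\nvdash\Diamond_{\tau_j}\psi_{j,t}$.

Let $V$ consist of the graph axioms and the sentences $\Diamond_{\rho_1}\psi_{j,t}$ for all opened pairs. If all $W_i$ are finite, then each pair $(j,c_j)$ is opened and not cancelled. So no $\kappa_j$ supports an interpretation of $V$ in $T$.

If some $W_i$ is infinite, then only finitely many opened pairs are not cancelled. Omitting their axioms leaves a c.e.\ theory $V^-$, every finite part of which has a finite model. By \cite{Vis14}, we have $T\rhd{\sf R}\rhd V^-$. For each omitted pair, $T$ interprets a graph $Y\models\psi_{j,t}$. Adding the finitely many graphs $Y^{(1)}$ as components gives an interpretation of $V$ in $T$.
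\end{proof}

\section{Questions and Perspectives}

By Theorem~\ref{OH}, the operator $\HD$ is first-order definable from the two preorders $\rhd$ and $\loc$. So is the degree of {\sf R}, as Visser showed. We do not know how far this goes.
\begin{enumerate}
\item Is the degree of Robinson's {\sf Q}, or the class of degrees of sequential theories, definable from these two preorders?
\end{enumerate}
Theorem~\ref{split} shows that all consistent local degrees have a rich internal structure, but it does not tell them apart.
\begin{enumerate}
\setcounter{enumi}{1}
\item For consistent finitely axiomatized $T$, does the isomorphism type of the interval of degrees between $T$ and $\HD(T)$ depend on $T$?
\end{enumerate}
Two requests in \cite{PV} are met here only in part. The first is for a proof without arithmetization. Our proofs of Theorems~\ref{G2} and~\ref{finitePC} use neither a provability predicate nor an interpretation of arithmetic in $T$, but they do use G\"odel numbers in the auxiliary sentence $\TS_\sigma$. The second is for a uniform choice of the subtheory $T'$ in Theorem~\ref{finitePC}. Our choice depends on an interpretation of pairs in $T$, if there is one.
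\begin{enumerate}
\setcounter{enumi}{2}
\item Can a theory $T'$ as in Theorem~\ref{finitePC} be computed from $T$?
\end{enumerate}

\end{document}
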